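\documentclass[fleqn,a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\cL{\mathcal L}
\def\cA{\mathcal A}
\def\eps{\varepsilon}

\title{\bf Weighted gradient estimates for SDEs by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Da Prato and Priola on weighted gradient
estimates for the transition semigroup $(P_t)$ of a non-degenerate SDE whose
$C^1$-coefficients satisfy no monotonicity condition. If $V$ is their Lyapunov
function, which also bounds the derivatives of the coefficients, and $\nu$ is the
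ellipticity constant, we obtain
$$
\nu\,|DP_t\varphi(x)|^2\le 8\,\Big(\frac1t+K+2V(x)\Big)\|\varphi\|_\infty^2,
\qquad t>0,\ x\in\R^d,
$$
with an explicit constant $K$. This contains their estimate and lowers the weight
from $V^2$ to $\sqrt V$. The proof consists of one application of the classical
maximum principle to an explicit function of $(t,x,y)$. It needs no derivative
process, Bismut type formula, moment estimate or approximation of the coefficients.
\end{abstract}

\bigskip
\noindent{\bf 2020 Mathematics Subject Classification}: 60H10, 47D07, 35B50, 35K15.

\section{Introduction and main result}

Let $W$ be a standard Brownian motion in $\R^d$, and let $b:\R^d\to\R^d$ and
$\sigma:\R^d\to\R^{d\times d}$ be of class $C^1$. This note concerns the equation
\begin{equation}\label{sde}
dX(t)=b(X(t))\,dt+\sigma(X(t))\,dW(t),\qquad X(0)=x\in\R^d,
\end{equation}
and its transition semigroup
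$$
P_t\varphi(x)=\E[\varphi(X(t,x))],\qquad t\ge0,\ \varphi\in C_b(\R^d).
$$
The aim is to bound $|DP_t\varphi(x)|$ in terms of $\|\varphi\|_\infty$.

Bounds which are uniform in $x$ are known under monotonicity type conditions on the
coefficients; see, for example, \cite{PW,PP}. Da Prato and Priola \cite{DP} showed
that they can fail without such conditions, even for additive noise and a drift of
sublinear growth. They also showed that a weighted bound holds under the assumptions
below, where $\sigma_1,\dots,\sigma_d$ are the columns of $\sigma$ and
$a=\sigma\sigma^*$.

\begin{Hypothesis}\label{hyp}
Given $\gamma\in[1/2,1]$, $M_0>0$ and $c_0\ge1$, put
$$
f(r)=M_0\exp\Big(c_0\int_1^r s^{-\gamma}\,ds\Big),\quad r\ge1,
\qquad V(x)=f(1+|x|^2).
$$
For some $L,\nu>0$, all $x\in\R^d$ and all unit vectors $h\in\R^d$,
\begin{align*}
&{\rm(H1)}\quad 2\langle b(x),x\rangle+{\rm Tr}\,a(x)
+\frac{8c_0\langle a(x)x,x\rangle}{(1+|x|^2)^\gamma}\le L(1+|x|^2)^\gamma,\\
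&{\rm(H2)}\quad 2|Db(x)h|+\sum_{i=1}^d|D\sigma_i(x)h|^2\le V(x),\\
&{\rm(H3)}\quad \langle a(x)h,h\rangle\ge\nu.
\end{align*}
\end{Hypothesis}

By (H1), $2\langle b(x),x\rangle+{\rm Tr}\,a(x)\le L(1+|x|^2)$, so \eqref{sde} has a
unique global strong solution (see \cite{Mao}).

The proof in \cite{DP} approximates $b$, $\sigma$ and $V$ by Lipschitz functions,
estimates the moments of the approximating solutions and of their derivatives, and
applies a Bismut--Elworthy--Li formula to a Feynman--Kac semigroup. It then removes
the potential by Duhamel's formula and the approximation by localization. More
recently, Xia, Xie and Zhang \cite{XXZ} have obtained pointwise gradient bounds for
much rougher coefficients from local maximal regularity and scaling. Their constants
involve higher negative powers of the ellipticity constant than the factor
$\nu^{-1/2}$ of \cite{DP}.

Here we work directly with $u(t,x)=P_t\varphi(x)$. For $\|\varphi\|_\infty\le1$ and
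small $\eps>0$ we show that, up to a term of order $\eps^2$,
\begin{equation}\label{idea}
u(t,y)+\eps u^2(t,y)\le u(t,x)+\eps+\frac{2\xi(t,x)}{\eps\nu}\,|x-y|^2,
\qquad \xi(t,x)=\frac1t+c_0L+2V(x).
\end{equation}
At a point where this inequality is most violated, the first order condition in $y$
forces $|Du(t,y)|$ to be large. The term $\eps u^2$ then contributes
$-\eps|\sigma^*Du|^2$ to the equation, and this absorbs all the errors caused by the
lack of monotonicity. The gradient estimate follows on taking $y=x+\eps h$.

The ingredients of this argument are not new. Doubling the variables to prove
regularity goes back to Ishii and Lions \cite{IL}; Porretta and Priola \cite{PP}
combine it with a Lyapunov function to treat unbounded coefficients. Adding a multiple
of $u^2$ is Bernstein's device, and a change of unknown together with doubled
variables is the weak Bernstein method of Barles \cite{Ba91,Ba17}. Inequality
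\eqref{idea} is modelled on the log-Harnack inequality of R\"ockner and Wang \cite{RW},
and $\xi$ plays the role of the rate of attraction in Wang's coupling by change of
measure \cite{Wa}. Local log-Harnack inequalities and their link with gradient bounds
are studied in \cite{ATW}, and Harnack inequalities are proved by a multi-point
maximum principle in \cite{AHS}. The double role of $V$, as a Lyapunov function and as
a bound for the derivatives, comes from \cite{DP}. What we add is the barrier
$\xi(t,x)|x-y|^2$, which gives the following result.

\begin{Theorem}\label{main}
Assume Hypothesis \ref{hyp} and let $\varphi\in C_b(\R^d)$. Then
$P_t\varphi\in C^2(\R^d)$ for $t>0$, and
\begin{equation}\label{grad}
\nu\,|DP_t\varphi(x)|^2\le 8\,\Big(\frac1t+c_0L+2V(x)\Big)\|\varphi\|_\infty^2,
\qquad t>0,\ x\in\R^d.
\end{equation}
In particular, with $c=M_0^{-2}\sqrt{8(1+c_0L+2M_0)}$,
\begin{equation}\label{dp}
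\sqrt{t\nu}\,|DP_t\varphi(x)|\le c\,V^2(x)\,\|\varphi\|_\infty,
\qquad t\in(0,1],\ x\in\R^d.
\end{equation}
\end{Theorem}

\begin{Remark}{\em
Estimate \eqref{dp} is Theorem 1.2 of \cite{DP}, with a constant which does not depend
on $d$ or $\gamma$. For $\gamma=1$, \eqref{grad} replaces the weight
$(1+|x|^2)^{2c_0}$ by $(1+|x|^2)^{c_0/2}$. For $\gamma=1/2$, it replaces
$e^{4c_0\sqrt{1+|x|^2}}$ by $e^{c_0\sqrt{1+|x|^2}}$.}
\end{Remark}

The only PDE result we quote is the existence of a bounded classical solution of the
Kolmogorov equation (see Proposition \ref{reg}). This is a qualitative fact, and it is
also used in Section 5 of \cite{DP}.

Throughout, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and inner
product, $\|\cdot\|$ is the Hilbert--Schmidt norm, and $C_b(\R^d)$ is the space of
bounded continuous functions with the supremum norm $\|\cdot\|_\infty$. We set
$$
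\cL g=\tfrac12{\rm Tr}(aD^2g)+\langle b,Dg\rangle,\qquad K=c_0L,\qquad
\xi(t,x)=\frac1t+K+2V(x).
$$

\section{Preliminary estimates}

We begin with the properties of $V$. The computation is a variant of those in Sections
2 and 3 of \cite{DP}.

\begin{Lemma}\label{lyap}
On $\R^d$ we have $V(x)\ge M_0(1+|x|^2)$, $|D\log V|\le2c_0$ and
\begin{equation}\label{LV}
\cL V+\frac{|\sigma^*DV|^2}{V}\le KV.
\end{equation}
\end{Lemma}

\begin{proof}
Write $r=1+|x|^2$ and evaluate $f$ and its derivatives at $r$. Since $\gamma\le1\le c_0$,
we have $f\ge M_0r$. Moreover $f'=c_0r^{-\gamma}f$, $f''\le c_0r^{-\gamma}f'$ and
$DV=2f'x$. Thus $|D\log V|=2c_0|x|r^{-\gamma}\le2c_0$, because $\gamma\ge1/2$. Finally,
by (H1),
\begin{align*}
\cL V+\frac{|\sigma^*DV|^2}{V}
&=f'\big(2\langle b,x\rangle+{\rm Tr}\,a\big)
+\Big(2f''+\frac{4(f')^2}{f}\Big)\langle ax,x\rangle\\
&\le f'\big(2\langle b,x\rangle+{\rm Tr}\,a+6c_0r^{-\gamma}\langle ax,x\rangle\big)
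\le Lr^\gamma f'=KV.\qedhere
\end{align*}
\end{proof}

\begin{Proposition}\label{reg}
For $\varphi\in C_b(\R^d)$, the function $u(t,x)=P_t\varphi(x)$ is continuous on
$[0,\infty)\times\R^d$, belongs to $C^{1,2}((0,\infty)\times\R^d)$, and satisfies
$\partial_tu=\cL u$ for $t>0$.
\end{Proposition}

\begin{proof}
We use the following standard result (\cite[Theorem 2.2]{KLL}; see also
\cite[Theorem 4.2]{MPW}). Suppose that $a$ and $b$ are locally H\"older continuous,
that $a\ge\nu I$, and that $\cL V\le KV$ for some $C^2$-function $V$ tending to
$+\infty$ at infinity. Then for each $\varphi\in C_b(\R^d)$ there is
$v\in C_b([0,\infty)\times\R^d)\cap C^{1,2}((0,\infty)\times\R^d)$ with
$\partial_tv=\cL v$ and $v(0,\cdot)=\varphi$.

These assumptions hold by (H3) and Lemma \ref{lyap}. By It\^o's formula,
$v(t-s,X(s,x))$, $0\le s<t$, is a bounded local martingale, hence a martingale. Taking
expectations and letting $s\uparrow t$ gives $v(t,x)=P_t\varphi(x)$.
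\end{proof}

We now double the variables. For a $C^2$-function $g$ of $(x,y)\in\R^{2d}$, let
$$
\cA g=\tfrac12{\rm Tr}(\Sigma\Sigma^*D^2g)+\langle B,Dg\rangle,\qquad
\Sigma=\begin{pmatrix}\sigma(x)\\ \sigma(y)\end{pmatrix},\quad
B=\begin{pmatrix}b(x)\\ b(y)\end{pmatrix}.
$$
This is the generator of two solutions of \eqref{sde} driven by the same noise. It acts
as $\cL$ on functions of $x$ alone or of $y$ alone, and it obeys the product rule
$$
\cA(g_1g_2)=g_1\cA g_2+g_2\cA g_1+\langle\Sigma^*Dg_1,\Sigma^*Dg_2\rangle.
$$
Since $\Sigma\Sigma^*\ge0$, we have $\cA g\le0$ at every maximum point of $g$.

\begin{Lemma}\label{barrier}
If $t>0$ and $|x-y|\le1/(4c_0)$, then
\begin{equation}\label{bar}
(\cA-\partial_t)\big(\xi(t,x)|x-y|^2\big)\le2\,\xi^2(t,x)\,|x-y|^2.
\end{equation}
\end{Lemma}

\begin{proof}
Put $z=x-y$ and $S=\sigma(x)-\sigma(y)$, so that
$$
\cA|z|^2=2\langle b(x)-b(y),z\rangle+\|S\|^2,\qquad \Sigma^*D|z|^2=2S^*z.
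$$
As $|D\log V|\le2c_0$, on the segment from $y$ to $x$ we have
$V\le e^{1/2}V(x)\le2V(x)$. Integrating along this segment and using (H2),
\begin{align*}
2|b(x)-b(y)|\,|z|+\|S\|^2
&\le\int_0^1\Big(2|Db(y+\theta z)z|\,|z|+\sum_{i=1}^d|D\sigma_i(y+\theta z)z|^2\Big)d\theta\\
&\le2V(x)|z|^2.
\end{align*}
Hence both $\cA|z|^2$ and $\|S\|^2$ are at most $2V(x)|z|^2$. In the next computation
$V$ and $\sigma$ are evaluated at $x$. The product rule, Young's inequality and
\eqref{LV} give
\begin{align*}
(\cA-\partial_t)(\xi|z|^2)
&=\frac{|z|^2}{t^2}+\xi\,\cA|z|^2+2|z|^2\cL V+4\langle\sigma^*DV,S^*z\rangle\\
&\le\frac{|z|^2}{t^2}+\xi\,\cA|z|^2
+2|z|^2\Big(\cL V+\frac{|\sigma^*DV|^2}{V}\Big)+2V\|S\|^2\\
&\le\Big(2V\xi+\frac1{t^2}+2KV+4V^2\Big)|z|^2.
\end{align*}
It remains to note that $2V\xi\le\xi^2$ and $t^{-2}+2KV+4V^2\le\xi^2$.
\end{proof}

\section{A two-point estimate for $P_t\varphi$}

The next lemma is the precise form of \eqref{idea}.

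\begin{Lemma}\label{two}
Let $\varphi\in C_b(\R^d)$ with $\|\varphi\|_\infty\le1$, let $u(t,x)=P_t\varphi(x)$,
and let $0<\eps\le\min\{1/2,\,K/(16c_0^2\nu)\}$. Then the function
$$
\Phi(t,x,y)=u(t,y)-u(t,x)-\eps\big(1-u^2(t,y)\big)
-\frac{2\xi(t,x)}{\eps\nu}\,|x-y|^2-\eps^2e^{2Kt}V(x)
$$
is nonpositive on $(0,\infty)\times\R^{2d}$.
\end{Lemma}

\begin{proof}
Suppose that $m=\sup\Phi>0$.

\smallskip\noindent
{\it I Step. The supremum is attained.} Since $|u|\le1$, at every point where $\Phi>0$
we have
\begin{equation}\label{loc}
\frac{2\xi(t,x)}{\eps\nu}\,|x-y|^2+\eps^2e^{2Kt}V(x)<2.
\end{equation}
Recall that $V(x)\ge M_0(1+|x|^2)$, $\xi\ge1/t$ and $\xi\ge K$. So the set
$\{\Phi>0\}$ is bounded, and on it
\begin{equation}\label{close}
|x-y|^2\le\eps\nu t,\qquad |x-y|\le\sqrt{\eps\nu/K}\le1/(4c_0).
\end{equation}
We can therefore choose a convergent maximizing sequence $(t_n,x_n,y_n)$ in this set.
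If $t_n\to0$, then $x_n$ and $y_n$ have the same limit by \eqref{close}. The continuity
of $u$ up to $t=0$ then gives
$$
m\le\lim_{n\to\infty}\big(u(t_n,y_n)-u(t_n,x_n)\big)=0,
$$
which is false. Hence $\Phi$ attains the value $m$ at a point $(t,x,y)$ with $t>0$, and
\eqref{close} holds there.

\smallskip\noindent
{\it II Step. The contradiction.} At this point $\partial_t\Phi=0$, $\cA\Phi\le0$ and
$D_y\Phi=0$. The last condition reads
$$
\big(1+2\eps u(t,y)\big)Du(t,y)=\frac{4\xi}{\eps\nu}\,(y-x).
$$
As $|1+2\eps u|\le2$, it follows from (H3) that
\begin{equation}\label{gain}
\eps\,|\sigma^*(y)Du(t,y)|^2\ge\eps\nu\,|Du(t,y)|^2\ge\frac{4\xi^2}{\eps\nu}\,|x-y|^2.
\end{equation}
By Proposition \ref{reg}, $(\partial_t-\cL)u=0$, and so
$(\partial_t-\cL)u^2=-|\sigma^*Du|^2$. Using \eqref{gain}, \eqref{bar} and
$\cL V\le KV$, we arrive at
\begin{align*}
0\le(\partial_t-\cA)\Phi
&=-\eps\,|\sigma^*(y)Du(t,y)|^2+\frac{2}{\eps\nu}(\cA-\partial_t)\big(\xi|x-y|^2\big)\\
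&\qquad-\eps^2e^{2Kt}\big(2KV(x)-\cL V(x)\big)\\
&\le-\frac{4\xi^2}{\eps\nu}|x-y|^2+\frac{4\xi^2}{\eps\nu}|x-y|^2-\eps^2e^{2Kt}KV(x)<0.
\end{align*}
This is absurd, and so $\Phi\le0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The regularity of $P_t\varphi$ is part of Proposition \ref{reg}. By linearity we may
assume that $\|\varphi\|_\infty=1$. Fix $t>0$ and $x,h\in\R^d$. For small $\eps>0$,
Lemma \ref{two} with $y=x+\eps h$ gives
$$
\frac{u(t,x+\eps h)-u(t,x)}{\eps}\le1+\frac{2\xi(t,x)}{\nu}\,|h|^2+\eps\,e^{2Kt}V(x).
$$
Letting $\eps\to0$, we get $\langle Du(t,x),h\rangle\le1+2\xi(t,x)|h|^2/\nu$. The choice
$h=\nu Du(t,x)/(4\xi(t,x))$ yields $\nu|Du(t,x)|^2\le8\xi(t,x)$, which is \eqref{grad}.

If $t\le1$, then $V\ge M_0$ implies
$$
t\,\xi(t,x)\le1+K+2V(x)\le(1+K+2M_0)\,\frac{V(x)}{M_0}
\le(1+K+2M_0)\,\frac{V^4(x)}{M_0^4},
$$
and \eqref{dp} follows. \qed

\begin{Remark}{\em
Estimate \eqref{grad} extends to bounded Borel functions $\varphi$. Indeed, integrating
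\eqref{grad} along segments shows that, for $s>0$, the law of $X(s,x)$ is continuous in
$x$ for the total variation norm. Thus $P_s\varphi\in C_b(\R^d)$. It suffices to apply
Theorem \ref{main} to $P_t\varphi=P_{t-s}(P_s\varphi)$ and to let $s\to0$.}
\end{Remark}

\end{document}
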